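# Inferring diffusivity from killed diffusion with unknown drift, binding potential and initial state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study molecules that diffuse independently in an insulated domain until they bind. Nickl and Seizilles showed that the diffusivity can be inferred from the binding positions if there is no drift, the binding potential is known and small, and the initial state is known and suitably prepared. We show that none of this is needed once binding times are also recorded. In any dimension, the joint law of the time and place of binding determines the diffusivity, whatever the drift and the binding potential, unless the initial state is a finite sum of generalised eigenfunctions of the Fokker–Planck operator. We also give a necessary and sufficient condition for identifiability. A convex estimator recovers an $\alpha$-Hölder diffusivity at the pointwise rate $n^{-\alpha/(2\alpha+4+d)}$, and we prove a matching local minimax lower bound. Finally, for a point source and a gradient drift, three histograms of binding positions determine all three coefficients at a uniform algebraic rate.

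## 1. Introduction

### 1.1. Motivation

A protein may appear to slow down inside a subcompartment of the cell nucleus for three reasons: the medium is more viscous there, a force confines it, or it binds. Telling these mechanisms apart is a central aim of single-molecule imaging [12]. Nickl and Seizilles [18] modelled binding as the killing of a reflected diffusion. They proved that the diffusivity can be recovered from a histogram of binding positions, without tracking any molecule.

Their theorem takes the two competing mechanisms as given. The drift vanishes, the binding potential is known and small, the initial state satisfies an identifiability condition, and $d\le3$. For their data, knowledge of the binding potential is indispensable: without it, *every* diffusivity is compatible with the binding positions (Remark 2.2).

We ask whether diffusion can be separated from force and binding when all three are unknown. We show that it can, provided one also records when each molecule binds. This still requires no tracking.

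### 1.2. Observation model and main results

Let $\Omega\subset\mathbb R^d$ be bounded and connected, with smooth boundary and outward normal $\nu$. A molecule follows the reflected diffusion
$$dX_t=(\nabla D+b)(X_t)\,dt+\sqrt{2D(X_t)}\,dW_t-\nu(X_t)\,dL_t,\qquad X_0\sim\phi,$$
with generator $\mathcal L=\nabla\cdot(D\nabla)+b\cdot\nabla$. It binds at the time
$$S=\inf\Big\{t:\int_0^tq(X_s)\,ds>Y\Big\},$$
where $Y$ is an independent standard exponential variable. The case $b=0$ is the model of [18].

Fix a non-integer $\alpha>5+d/2$. A *model* is a quadruple $\theta=(D,b,q,\phi)$ in which $D,q\in C^\alpha(\bar\Omega)$ are strictly positive, $b\in C^{\alpha-1}(\bar\Omega;\mathbb R^d)$, and $\phi$ is any probability measure on $\bar\Omega$. All four are unknown. The density of unbound molecules is $p(t)=e^{tG}\phi$, where
$$Gf=\nabla\cdot(D\nabla f-bf)-qf,\qquad D\partial_\nu f=(b\cdot\nu)f\ \text{ on }\partial\Omega.$$
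We observe independent copies $(S_i,X_i)$, $i\le n$, of $(S,X_S)$, and write $\rho(t,x)$ for their density.

**Theorem 1.1.** *Suppose that $\phi$ is not a finite sum of generalised eigenfunctions of $G$. Then the law of $(S,X_S)$ determines $D$. More precisely, let $I\subset(0,\infty)$ be an interval of positive length and $O\subset\Omega$ an open set. Every model with the same density $\rho$ on $I\times O$ has the same diffusivity on $O$.*

The hypothesis excludes only an explicit countable union of finite-dimensional spaces. It holds whenever $\phi$ vanishes on some open set, as after photoactivation. It cannot be dropped, and Theorem 3.4 gives a necessary and sufficient condition. If $b=0$ and $q,\phi$ are constant near the boundary, as in [18], then $D$ is identifiable *if and only if $S$ and $X_S$ are not independent* (Corollary 3.6).

The proof rests on one observation. If two models with different diffusivities produce the same data, we can eliminate the Laplacian between their equations, so that $\rho$ solves a first-order transport equation on some ball. Transport is reversible and diffusion is not. The two are compatible only on a finite-dimensional space.

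**Theorem 1.2.** *There is an estimator $\hat D_n$, obtained by minimising a convex quadratic criterion, such that under the hypothesis of Theorem 1.1*
$$\mathbb E|\hat D_n(x)-D(x)|=O\big(n^{-\alpha/(2\alpha+4+d)}\big)$$
*at every $x$ in an open dense subset of $\Omega$, and at every $x\in\Omega$ outside the support of $\phi$. If $\phi$ has a positive $C^\alpha$ density, this rate is locally minimax optimal.*

The estimator uses $\alpha$ and a bound on the norms of the coefficients. See Theorems 4.2 and 4.3 for details.

The drift itself cannot always be identified: a rotation of a radially symmetric system is invisible. For gradient drifts, however, one simple experiment identifies everything, and it needs no binding times.

**Theorem 1.3.** *Let $b=-D\nabla U$, and let the molecules be released at a known point $y\in\Omega$. Run the experiment three times with $n$ molecules, bleaching them at known rates $0,s,s'$, where $0<s<s'$. From the three histograms of binding positions one can estimate $D$, $U$ and $q$ in supremum norm at the rate $n^{-\gamma}$, for some $\gamma>0$, uniformly over bounded sets of coefficients.*

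Identification from time marginals has been much studied in single-cell biology. If the diffusivity is known, the marginals determine a gradient drift [22, 14]; see [17] for general drifts. The closest result to Theorem 1.1 is due to Guan et al. [9]. They show on $\mathbb R^d$ that a *constant* diffusivity and a *gradient* drift are determined by marginals out of equilibrium. Their proof uses that the difference of the two generators is elliptic everywhere, which fails if $D_1-D_2$ changes sign. For variable coefficients, the results we know of require a rank condition on the derivatives of the observed solutions, or random or specially chosen data [4, 11, 10]. Here such a condition is proved rather than assumed.

Theorem 1.3 is related to quantitative photoacoustics. There, several illuminations determine two coefficients [2], two point sources give Hölder stability for them [6], and several wavelengths give access to a third [3].

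### 1.3. Basic notation

We write $\Theta(M)$ for the set of models with
$$\|D\|_{C^\alpha}+\|b\|_{C^{\alpha-1}}+\|q\|_{C^\alpha}\le M,\qquad D,q\ge1/M.$$
We set $r=\lfloor d/2\rfloor+1$, so that $\alpha>r+4$. We fix a compact interval $I\subset(0,\infty)$ of positive length and a smooth function $\chi\ge0$, not identically zero, supported in its interior. Unlabelled norms are those of $L^2(\Omega)$. The constants $c,C>0$ may change from line to line.

## 2. Derivation of the observation model

### 2.1. The density of the binding events

We use two known properties of $G$. The first is standard parabolic theory [13, 15].

**(P1)** $G$ generates a compact analytic semigroup on $L^2(\Omega)$, and $p(t)\to\phi$ weakly as $t\to0$. The map $t\mapsto p(t)$ is real analytic from $(0,\infty)$ into $C^\alpha(\bar\Omega)$, and $p>0$ on $(0,\infty)\times\bar\Omega$. On compact time intervals, $p$ is bounded away from zero and each $\partial_t^kp$ is bounded in $C^\alpha$, uniformly over $\Theta(M)$.

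The second is the observability inequality of Fursikov and Imanuvilov [7, Chapter I], which holds for Robin boundary conditions and any bounded $q$.

**(P2)** For every nonempty open $\omega\subset\Omega$ and every $\tau>0$ there is $C$ such that
$$\|e^{\tau G}f\|^2\le C\int_0^\tau\|e^{tG}f\|^2_{L^2(\omega)}\,dt\qquad\text{for all }f\in L^2(\Omega).$$

Given the path, $S$ has density $q(X_t)\exp(-\int_0^tq(X_s)\,ds)$. The Feynman–Kac formula therefore gives $\rho=qp$, as in [18, Section 3.1]. With $\mathcal P=qGq^{-1}$ we obtain
$$\partial_t\rho=\mathcal P\rho=D\Delta\rho+B\cdot\nabla\rho+Q\rho\ \text{ in }\Omega,\qquad D\partial_\nu\rho+\beta\rho=0\ \text{ on }\partial\Omega,\tag{2.1}$$
where
$$B=\nabla D-b-2D\nabla\log q,\qquad Q=q\,G(1/q),\qquad\beta=-\nu\cdot(b+D\nabla\log q).\tag{2.2}$$
Here $G(1/q)$ denotes the differential expression. Thus $B\in C^{\alpha-1}$ and $Q\in C^{\alpha-2}$. Binding and drift enter only through the lower-order terms of $\mathcal P$.

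### 2.2. From the observed operator to the model

The formal adjoint is $\mathcal P^*g=q^{-1}(\mathcal L-q)(qg)$. Hence $z=1/q$ solves
$$\mathcal P^*z=-1\ \text{ in }\Omega,\qquad D\partial_\nu z=\big(\nu\cdot(B-\nabla D)-\beta\big)z\ \text{ on }\partial\Omega.\tag{2.3}$$
This linear problem involves only $(D,B,Q,\beta)$.

**Lemma 2.1.** *(a) For two models in $\Theta(M)$,*
$$\|q_1-q_2\|_\infty\le C\big(\|D_1-D_2\|_{C^2}+\|B_1-B_2\|_{C^1}+\|Q_1-Q_2\|_\infty+\|\beta_1-\beta_2\|_\infty\big).$$
*(b) If $(D',B',Q')$ is close enough to $(D,B,Q)$ in $C^\alpha\times C^{\alpha-1}\times C^{\alpha-2}$, then $(D',B',Q',\beta)$ arises through (2.2) from some $b'\in C^{\alpha-1}$ and some positive $q'\in C^\alpha$.*

*Proof.* (a) Let $\varepsilon$ be the sum in brackets and put $f=q_1(z_1-z_2)$. By (2.3),
$$(\mathcal L_1-q_1)f=q_1(\mathcal P_2^*-\mathcal P_1^*)z_2=O(\varepsilon),\qquad\partial_\nu f=O(\varepsilon).$$
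Take a smooth $k$ with $\partial_\nu k=1$. Since $q_1\ge1/M$, adding a large constant to $k$ gives $(\mathcal L_1-q_1)k\le-1$. The maximum principle then yields $|f|\le C\varepsilon k$.

(b) Multiplication by $q$ turns (2.3) into the Neumann problem for $\mathcal L-q$. This problem is invertible from $C^\alpha$ onto $C^{\alpha-2}(\bar\Omega)\times C^{\alpha-1}(\partial\Omega)$ [8, Chapter 6]. The perturbed problem therefore has a solution $z'$ close to $z$ in $C^\alpha$, so $z'>0$.

Put $q'=1/z'$ and define $b'$ by the first formula in (2.2). The operator of $(D',b',q')$ has the coefficients $D',B'$ and satisfies (2.3) with the same $z'$. Since $z'>0$, its remaining coefficients are $Q'$ and $\beta$. ∎

**Remark 2.2.** Positions alone say nothing about $D$ if $q$ is unknown. Let $b=0$ and $\phi\in C^\alpha$, and let $R$ be the density of $X_S$. Given any positive $D'\in C^\alpha$, solve the Neumann problem $\nabla\cdot(D'\nabla u)=R-\phi$. Add a constant so that $u>0$, and put $q'=R/u$. Then $\nabla\cdot(D'\nabla u)-q'u=-\phi$. By [18, Theorem 1.1], the binding positions of $(D',0,q',\phi)$ have density $q'u=R$.

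## 3. Identifiability and proof of Theorem 1.1

### 3.1. Diffusion is incompatible with transport

Let $\mathcal E$ be the linear span of $\{p(t):t>0\}$. We call $\dim\mathcal E$ the *rank* of the model. It is also the rank of the kernel $\rho(t,x)$, so it equals one exactly when $S$ and $X_S$ are independent.

**Lemma 3.1.** *The rank is finite if and only if $\phi$ is a finite sum of generalised eigenfunctions of $G$. In that case $\phi\in\mathcal E\subset C^\alpha$, $G\mathcal E\subset\mathcal E$, and $\phi$ does not vanish on any nonempty open set.*

*Proof.* A finite sum of generalised eigenfunctions clearly has finite rank. Conversely, a finite-dimensional $\mathcal E$ is weakly closed. It therefore contains $\phi$ and $Gp(t)=\partial_tp(t)$, and the Jordan decomposition of $G$ on $\mathcal E$ gives the claim.

If $\phi$ vanished on an open set, so would every $G^k\phi$, because $G$ is local. Then so would $p(t)=\sum_kt^kG^k\phi/k!$, which contradicts (P1). ∎

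The next result is the key step. Its final argument is in the spirit of the compactness–uniqueness method of control theory [5].

**Proposition 3.2.** *Suppose that on some ball $O\subset\Omega$*
$$\partial_t\rho=V(x)\cdot\nabla\rho+\kappa(x)\rho\qquad\text{for all }t>0,\tag{3.1}$$
*with $V\in C^1(O)$ and $\kappa\in C(O)$. Then the rank is finite.*

*Proof.* The function $p=\rho/q$ satisfies an equation of the same form, with $\kappa$ replaced by $\tilde\kappa=\kappa+V\cdot\nabla\log q$. Let $f\in\mathcal E$. Then $u(t)=e^{tG}f$ is a linear combination of time shifts of $p$, so it satisfies this equation too.

Let $\Phi_s$ be the flow of $-V$. Choose a ball $\omega$ and $\tau>0$ such that $\Phi_s(\omega)$ stays in a compact subset of $O$ for $0\le s\le2\tau$. For $x\in\omega$,
$$\frac d{ds}u(t+s,\Phi_sx)=\tilde\kappa(\Phi_sx)\,u(t+s,\Phi_sx).$$
Hence $|u(t,x)|\le C|u(t+2\tau,\Phi_{2\tau}x)|$. The Jacobian of $\Phi_{2\tau}$ is bounded below on $\omega$, so
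$$\|u(t)\|_{L^2(\omega)}\le C\|u(t+2\tau)\|,\qquad t\ge0.$$
By (P2) and the boundedness of the semigroup on $[0,\tau]$,
$$\|u(\tau)\|^2\le C\int_0^\tau\|u(t)\|_{L^2(\omega)}^2\,dt\le C\int_0^\tau\|u(t+2\tau)\|^2\,dt\le C\|u(2\tau)\|^2.$$
The constants do not depend on $f$. The compact operator $e^{\tau G}$ is thus bounded below on the space
$$\mathcal F=e^{\tau G}\mathcal E=\operatorname{span}\{p(t):t>\tau\},$$
so $\mathcal F$ is finite-dimensional. By analyticity in time, $p(t)\in\mathcal F$ for all $t>0$. ∎

### 3.2. Regular points and a necessary and sufficient condition

For $x\in\Omega$, let $\mathcal W(x)$ be the span of the $d+1$ functions of time
$$\rho(\cdot,x),\ \partial_1\rho(\cdot,x),\ \dots,\ \partial_d\rho(\cdot,x).$$
We call $x$ *regular* if $\partial_t\rho(\cdot,x)\notin\mathcal W(x)$. By (2.1), this is equivalent to $\Delta\rho(\cdot,x)\notin\mathcal W(x)$. By analyticity, linear relations among these functions can be tested on any time interval, or in $L^2(\chi\,dt)$.

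Let $\Omega_*$ be the set of regular points near which $\dim\mathcal W$ is constant.

**Lemma 3.3.** *The set $\Omega_*$ is open. Either it is dense, or (3.1) holds on some ball with $V,\kappa\in C^{\alpha-1}$.*

*Proof.* The function $\dim\mathcal W$ is the rank of a continuous Gram matrix, so it is lower semicontinuous. It takes finitely many values, and is therefore locally constant on an open dense set $\Omega_1$.

Near a point of $\Omega_1$, a fixed subfamily of the $d+1$ functions is a basis of $\mathcal W(x)$. Inverting its Gram matrix in $L^2(\chi\,dt)$ shows that the orthogonal projection of $\partial_t\rho(\cdot,x)$ onto $\mathcal W(x)$ has the form $V(x)\cdot\nabla\rho+\kappa(x)\rho$ with $V,\kappa\in C^{\alpha-1}$. The remainder depends continuously on $x$, and $\Omega_*$ is the subset of $\Omega_1$ on which it is nonzero. If $\Omega_*$ is not dense, the remainder vanishes on a ball. ∎

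We say that $D$ is *identifiable* if every model with the same law of $(S,X_S)$ has the same diffusivity.

**Theorem 3.4.** *The diffusivity is identifiable if and only if $\Omega_*$ is dense. This holds for every model of infinite rank, and fails for every model of rank one or two.*

*Proof of Theorems 3.4 and 1.1.* Let a second model have the same density on $I\times O$. Subtracting the two equations (2.1) gives
$$(D'-D)\Delta\rho+(B'-B)\cdot\nabla\rho+(Q'-Q)\rho=0\quad\text{on }I\times O.$$
Hence $D'=D$ at every regular point of $O$. If $\Omega_*$ is dense, continuity gives $D'=D$ on $O$. By Proposition 3.2 and Lemma 3.3, $\Omega_*$ is dense whenever the rank is infinite. Together with Lemma 3.1, this proves Theorem 1.1.

Now suppose that $\Omega_*$ is not dense, so that (3.1) holds on a ball $O$. For a small nonzero $\eta\in C_c^\infty(O)$, define
$$\mathcal P'=\mathcal P+\eta\,(\mathcal P-V\cdot\nabla-\kappa).$$
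Then $\partial_t\rho=\mathcal P'\rho$ on all of $\Omega$. By Lemma 2.1(b), $\mathcal P'$ and $\beta$ arise from coefficients $(D',b',q')$ with $D'=(1+\eta)D$.

The function $\rho/q'$ solves the Fokker–Planck equation of these coefficients, with initial measure $\phi'=(q/q')\phi$. All of this mass eventually binds, so $\phi'$ has total mass $\iint\rho=1$. Thus $(D',b',q',\phi')$ is a model with the same density $\rho$, and $D'\ne D$.

Finally, let the rank be $k\le2$. Write $\rho=\sum_{j\le k}\tau_j(t)f_j(x)$ with linearly independent $f_j$ and $f_1>0$. By (2.1), $\partial_t\rho(\cdot,x)$ lies in the span of the $\tau_j$. This span equals $\mathcal W(x)$ at every $x$ if $k=1$. If $k=2$, it does so on the nonempty open set where $\nabla(f_2/f_1)\ne0$. In both cases $\Omega_*$ is not dense. ∎

Away from the initial state there are no exceptional points.

**Lemma 3.5.** *Every $x\in\Omega\setminus\operatorname{supp}\phi$ is regular.*

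*Proof.* By Gaussian upper bounds and interior Schauder estimates, $\rho$, $\partial_t\rho$, $\nabla\rho$ and $\nabla^2\rho$ tend to zero near $x$ as $t\to0$. The positive function
$$R_s=\int_0^\infty e^{-st}\rho(t,\cdot)\,dt\tag{3.2}$$
therefore solves $\mathcal PR_s=sR_s$ near $x$.

For large $s$, rescale the ball of radius $s^{-1/2}$ around $x$ to the unit ball. The rescaled equation has coefficients bounded uniformly in $s$. Harnack's inequality and the interior gradient estimate [8] give
$$|\nabla R_s(x)|\le C\sqrt s\,R_s(x).$$
If $\partial_t\rho(\cdot,x)=V\cdot\nabla\rho(\cdot,x)+\kappa\rho(\cdot,x)$, then taking Laplace transforms gives $s\le C|V|\sqrt s+|\kappa|$. This is false for large $s$. ∎

### 3.3. The drift-free model

Let $\Theta_0$ be the class of models with $b=0$ and $q$ constant near $\partial\Omega$. The next result treats the boundary assumptions of Conditions 4.1 and 4.2(i) in [18].

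**Corollary 3.6.** *Let $\theta\in\Theta_0$, and let $\phi$ have a constant density near $\partial\Omega$. Then $D$ is identifiable if and only if $S$ and $X_S$ are not independent. In that case their joint law determines $(D,q,\phi)$ within $\Theta_0$.*

*Proof.* By Theorem 3.4, the first claim follows once we show that finite rank implies rank one. Let $\omega$ be a ball on which $q=\bar q$ and $\phi$ are constant. If the rank is finite, then $f=(G+\bar q)\phi$ belongs to $\mathcal E$ and vanishes on $\omega$. As in Lemma 3.1, $e^{tG}f$ vanishes on $\omega$ for all $t$. By (P2), and since $e^{\tau G}$ is invertible on $\mathcal E$, we get $f=0$. Hence $p(t)=e^{-\bar qt}\phi$.

Now let $\theta'\in\Theta_0$ have the same $\rho$, and hence the same $D$. Both $p$ and $p'$ solve $\partial_tu=\nabla\cdot(D\nabla u)-\rho$ with Neumann conditions. Their difference therefore solves the homogeneous equation.

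On a ball where $q$ and $q'$ are both constant, $p-p'=(1-q/q')p$. Since $\partial_tp-\nabla\cdot(D\nabla p)=-\rho<0$, the constant factor must vanish. By (P2) with zero potential, $p=p'$ everywhere. Hence $q=q'$ and $\phi=\phi'$. ∎

**Remark 3.7.** The proof of Theorem 1.1 uses only (P1), (P2), and the fact that on $O$ we observe $p$ times a positive $C^\alpha$ function. It thus covers a potential $q\ge0$ that is positive only on $O$, which models binding confined to one subcompartment. It also covers population snapshots $p(t,\cdot)$, $t\in I$, with unknown drift, unknown growth or death rate, and unknown spatial detection efficiency.

## 4. Inference on the diffusivity

### 4.1. Construction of the estimator

Equation (2.1) is linear in $a=(D,B,Q)$, so we fit it to the data in weak form. Equation-error methods of this kind are classical [19]; see [16, 10, 21] for recent versions.

Fix $x_0\in\Omega$ and set
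$$h=n^{-1/(2\alpha+4+d)}.$$
Let $O_h$ be the ball of radius $h$ around $x_0$, with $n$ so large that $O_h\subset\Omega$. Let $\mathcal H_{k,l}$ be the Hilbert space completion of $C_c^\infty(I^\circ\times O_h)$ in the norm
$$\|\Psi\|_{k,l}^2=\sum_{j\le k}\sum_{|\mu|\le l}h^{2|\mu|}\|\partial_t^j\partial_x^\mu\Psi\|^2_{L^2}.$$
Let $\mathcal A$ be a closed ball in $C^\alpha\times C^{\alpha-1}\times C^{\alpha-2}$ that contains the triples $a$ of all models in $\Theta(M)$. For $a\in\mathcal A$ put
$$\mathcal P_a^*\Psi=\Delta(D\Psi)-\nabla\cdot(B\Psi)+Q\Psi.$$
The Leibniz rule gives, uniformly over $\mathcal A$,
$$\|(\partial_t+\mathcal P_a^*)\Psi\|_{1,r}\le Ch^{-2}\|\Psi\|_{2,r+2}.\tag{4.1}$$
Sobolev's inequality in $t$, and in $x$ after rescaling, gives
$$\|F\|_\infty\le Ch^{-d/2}\|F\|_{1,r}.\tag{4.2}$$

Define
$$J_n(a)=\sup_{\|\Psi\|_{2,r+2}\le1}\Big|\frac1n\sum_{i=1}^n(\partial_t+\mathcal P_a^*)\Psi(S_i,X_i)\Big|.$$
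This is the Hilbert norm of an affine function of $a$, so $J_n^2$ is convex and quadratic. It is continuous in the topology of $C^{r+2}\times C^{r+1}\times C^r$, in which $\mathcal A$ is compact. We take a measurable minimiser $\hat a$ over $\mathcal A$, and let $\hat D_n(x_0)$ be the value of its first component at $x_0$. No forward equation has to be solved.

### 4.2. Convergence rates

Fix a true model $\theta_0\in\Theta(M)$, with density $\rho_0$ and triple $a_0$. By (2.1), the population version of $J_n$ is
$$J(a)=\sup_{\|\Psi\|_{2,r+2}\le1}\Big|\iint\rho_0\,(\partial_t+\mathcal P_a^*)\Psi\Big|=\sup_{\|\Psi\|_{2,r+2}\le1}\Big|\iint\Psi\,(\mathcal P_a-\mathcal P_{a_0})\rho_0\Big|.$$
The following stability estimate isolates $D$ even where $B$ and $Q$ are not identifiable.

**Lemma 4.1.** *If $x_0$ is regular for $\theta_0$, then for all small $h$ and all $a=(D,B,Q)\in\mathcal A$,*
$$|D(x_0)-D_0(x_0)|\le C\big(h^{-d/2}J(a)+h^\alpha\big).$$

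*Proof.* **Step 1: choice of a time weight.** For a test function $\psi$ of time, write $\rho_\psi=\int\psi\rho_0\,dt$. Take $\psi$ to be $\chi$ times the component of $\Delta\rho_0(\cdot,x_0)$ orthogonal to $\mathcal W(x_0)$ in $L^2(\chi\,dt)$. This component is nonzero, so after normalising,
$$\rho_\psi(x_0)=0,\qquad\nabla\rho_\psi(x_0)=0,\qquad\Delta\rho_\psi(x_0)=1.$$

Put $w=\rho_\psi/\rho_\chi$. Since $\mathcal P_{a_0}\rho_\psi=-\rho_{\psi'}$, and likewise for $\chi$,
$$D_0\Delta w+(B_0+2D_0\nabla\log\rho_\chi)\cdot\nabla w=(w\rho_{\chi'}-\rho_{\psi'})/\rho_\chi.$$
Hence $\Delta w\in C^{\alpha-1}$, and $w\in C^{\alpha+1}$ locally. Thus $w$ is one derivative smoother than $\rho_0$. It follows that
$$m:=\Delta\rho_\psi-w\Delta\rho_\chi=\rho_\chi\Delta w+2\nabla\rho_\chi\cdot\nabla w$$
lies in $C^{\alpha-1}$ near $x_0$. Moreover $m(x_0)=1$ and $\nabla w(x_0)=0$.

**Step 2: testing.** Let $K$ be a smooth kernel supported in the open unit ball, with integral one and vanishing moments of orders $1,\dots,\lfloor\alpha\rfloor$. Put $K_h=h^{-d}K((\cdot-x_0)/h)$ and
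$$\Psi(t,x)=\big(\psi(t)-w(x)\chi(t)\big)K_h(x)/m(x).$$
Since $\alpha-1>r+2$, we have $\|\Psi\|_{2,r+2}\le Ch^{-d/2}$. On integrating in time, the term containing $Q-Q_0$ cancels, and
$$\iint\Psi\,(\mathcal P_a-\mathcal P_{a_0})\rho_0=\int K_h\,\big(D-D_0+f\cdot\nabla w\big),\qquad f=\rho_\chi(B-B_0)/m.\tag{4.3}$$

**Step 3: the bias.** The field $f$ is bounded in $C^{\alpha-1}$ near $x_0$, uniformly in $a$. Let $T$ be its Taylor polynomial at $x_0$. Since $\nabla w(x_0)=0$,
$$|(f-T)\cdot\nabla w|\le Ch^{\alpha-1}\cdot h\quad\text{on }O_h.$$
The function $T\cdot\nabla w$ is bounded in $C^\alpha$ and vanishes at $x_0$. By the moment conditions, the right-hand side of (4.3) equals $D(x_0)-D_0(x_0)+O(h^\alpha)$. The left-hand side is at most $Ch^{-d/2}J(a)$ in absolute value. ∎

To state local minimax results, consider the neighbourhoods
$$\Theta_n=\big\{\theta\in\Theta(M):\|\rho_\theta-\rho_0\|_{L^2(I\times\Omega)}\le n^{-1/2}\big\}.$$

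**Theorem 4.2.** *If $x_0$ is regular for $\theta_0\in\Theta(M)$, then for all large $n$,*
$$\sup_{\theta\in\Theta_n}\mathbb E_\theta|\hat D_n(x_0)-D_\theta(x_0)|\le Cn^{-\alpha/(2\alpha+4+d)}.$$

*Proof.* Let $\theta\in\Theta_n$. Let $Z_n$ be the norm, in the dual of $\mathcal H_{1,r}$, of the empirical measure minus its mean. It is the norm of an average of independent centred Hilbert-valued variables. By (4.2) and (P1),
$$\mathbb E_\theta Z_n^2\le Cn^{-1}h^{-d}\,P_\theta(S\in I,\ X_S\in O_h)\le C/n.$$
By (4.1),
$$\sup_{a\in\mathcal A}|J_n(a)-J(a)|\le Ch^{-2}(Z_n+n^{-1/2}).$$
Since $J(a_0)=0$ and $\hat a$ minimises $J_n$, we obtain $\mathbb E_\theta J(\hat a)\le Ch^{-2}n^{-1/2}$.

Next, $\iint\rho_\theta(\partial_t+\mathcal P^*_{a_\theta})\Psi=0$ for all $\Psi$, so (4.1) also gives $J(a_\theta)\le Ch^{-2}n^{-1/2}$. Apply Lemma 4.1 to $\hat a$ and to $a_\theta$, and use $h^{-2-d/2}n^{-1/2}=h^\alpha$. ∎

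**Theorem 4.3.** *Let $\theta_0\in\Theta(M_0)$ with $M_0<M$, and let its initial law have a positive density in $C^\alpha(\bar\Omega)$. Then for every $x_0\in\Omega$,*
$$\liminf_{n\to\infty}\ n^{\alpha/(2\alpha+4+d)}\ \inf_{\tilde D}\ \sup_{\theta\in\Theta_n}\mathbb E_\theta|\tilde D-D_\theta(x_0)|>0,$$
*where the infimum is over all estimators based on $(S_i,X_i)_{i\le n}$.*

The proof is in Section 5. Theorem 1.2 follows from these two theorems, Lemma 3.1, Theorem 3.4 and Lemma 3.5.

**Remark 4.4.** The constant in Theorem 4.2 depends on $\theta_0$ and $x_0$ only through $M$, the distance of $x_0$ to $\partial\Omega$, and $\|\psi\|_{C^2}$. It is therefore locally bounded on $\Omega_*$. We do not claim uniformity over all models of infinite rank. The lower bound remains valid among models with gradient drift. It perturbs the drift, however, so it does not exclude faster rates when $b$ is known.

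### 4.3. Inference from three histograms

Let $\Theta_y(M)$ consist of the models in $\Theta(M)$ with $\phi=\delta_y$ and $b=-D\nabla U$, where $\int U=0$. Suppose that each molecule is also bleached, and so made invisible, at an independent exponential time of rate $\varsigma\ge0$. The visible binding positions then have the subprobability density $R_\varsigma$ from (3.2).

Write $\|f\|_{BL}$ for the supremum of $\int fg$ over functions $g$ that are bounded by one and $1$-Lipschitz.

**Theorem 4.5.** *Fix $y\in\Omega$ and $0<s<s'$. There are $C>0$ and $\gamma\in(0,1)$ such that for all $\theta_1,\theta_2\in\Theta_y(M)$,*
$$\|D_1-D_2\|_\infty+\|U_1-U_2\|_\infty+\|q_1-q_2\|_\infty\le C\max_{\varsigma\in\{0,s,s'\}}\|R_\varsigma^{\theta_1}-R_\varsigma^{\theta_2}\|_{BL}^\gamma.$$

The proof is in Section 6. No smallness or nondegeneracy condition is imposed, and nothing is assumed known near the source or the boundary.

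*Proof of Theorem 1.3.* As in [18], partition $\Omega$ into $k\simeq n^{d/(d+2)}$ bins of diameter $O(k^{-1/d})$. By the Cauchy–Schwarz inequality, each normalised histogram has expected $\ell_1$ distance at most $\sqrt{k/n}$ from its mean.

Choose $\hat\theta$ in a countable dense subset of $\Theta_y(M)$ that minimises, up to $1/n$, the sum of the three $\ell_1$ distances between observed and predicted histograms. Approximating Lipschitz functions by constants on the bins gives
$$\mathbb E_\theta\max_\varsigma\|R_\varsigma^{\hat\theta}-R_\varsigma^\theta\|_{BL}\le C\big(\sqrt{k/n}+k^{-1/d}\big)\le Cn^{-1/(d+2)}.$$
Theorem 4.5 and Jensen's inequality give the rate $n^{-\gamma/(d+2)}$, uniformly over $\Theta_y(M)$. ∎

We have not optimised $\gamma$.

## 5. Proof of Theorem 4.3 (lower bound)

The alternative is an oscillating time change. Such a change leaves the paths of the molecules intact and nearly cancels in their binding times. We omit the subscript $0$ from the components of $\theta_0$.

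**Step 1: the alternative.** Take a smooth $\varphi$, supported in the unit ball, with $\Delta\varphi(0)=1$. For a small $\delta>0$ put
$$\Xi=\delta h^{\alpha+2}\varphi\big((\cdot-x_0)/h\big),\qquad\xi=\Delta\Xi/\phi.$$
Then
$$\|\xi\|_{C^\alpha}\le C\delta,\qquad\|\xi\|_\infty\to0,\qquad\int\xi\phi=0,\qquad\|\Xi\|\le C\delta n^{-1/2}.$$
Define $\theta_\xi$ by
$$D_\xi=\frac D{1+\xi},\qquad b_\xi=\frac b{1+\xi}+\frac{D\nabla\xi}{(1+\xi)^2},\qquad q_\xi=\frac q{1+\xi},\qquad\phi_\xi=(1+\xi)\phi.$$
For small $\delta$ this model lies in $\Theta(M)$, and
$$|D_\xi(x_0)-D(x_0)|\ge c\delta h^\alpha.\tag{5.1}$$
If $b=-D\nabla U$, then $b_\xi=-D_\xi\nabla(U-\log(1+\xi))$, so gradient drifts are preserved.

We have $\mathcal L_\xi-q_\xi=(1+\xi)^{-1}(\mathcal L-q)$, and hence $\mathcal P_\xi=(1+\xi)^{-1}\mathcal P$. Therefore
$$(1+\xi)\partial_t\rho_\xi=\mathcal P\rho_\xi,\qquad\rho_\xi(0)=\rho_0(0)=q\phi,$$
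with the same boundary condition as $\rho_0$.

**Step 2: decay.** By the Krein–Rutman theorem, $\mathcal Pe_1=-\lambda e_1$ for some $e_1>0$ on $\bar\Omega$, and $\lambda>0$ because $q>0$. If $\xi\le1/3$, then $e^{-3\lambda t/4}e_1$ is a supersolution of the equation for $\rho_\xi$. The comparison principle gives
$$ce^{-\lambda t}\le\rho_0\le Ce^{-\lambda t},\qquad0\le\rho_\xi\le Ce^{-3\lambda t/4}.\tag{5.2}$$

Let $O\Subset\Omega$ be a fixed ball around $x_0$ and put $g=\partial_t\rho_0$. Since $q\phi\in C^\alpha$, interior Schauder estimates hold up to $t=0$ [13, Chapter IV]. As $\alpha-2>r+2$, they give
$$\|g(t)\|_{H^{r+2}(O)}\le Ce^{-\lambda t},\qquad t\ge0.\tag{5.3}$$

Comparison with $e_1$ also shows that the spectrum of $\mathcal P$ lies in $\{\operatorname{Re}\zeta\le-\lambda\}$. By sectoriality and elliptic regularity, on the line $\operatorname{Re}\zeta=-\lambda/2$ we have
$$\|(\zeta-\mathcal P)^{-1}\|_{L^2\to L^2}\le\frac C{1+|\zeta|},\qquad\|(\bar\zeta-\mathcal P^*)^{-1}\|_{L^2\to H^2}\le C.\tag{5.4}$$

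**Step 3: a gain of two derivatives.** Let $u=\rho_\xi-\rho_0$. By (5.2), its Laplace transform $\hat u$ is defined on this line, and
$$(\zeta-\mathcal P)\hat u=-\zeta\xi\hat u-\xi\hat g.$$
For large $n$, the first bound in (5.4) allows us to absorb the term $\zeta\xi\hat u$. Thus
$$\|\hat u\|\le2\|(\zeta-\mathcal P)^{-1}(\xi\hat g)\|.$$
For $f\in H^2(\Omega)$, integration by parts and the embedding $H^{r+2}(O)\subset C^2(\bar O)$ give
$$\Big|\int\xi\hat gf\Big|=\Big|\int\Xi\,\Delta(\hat gf/\phi)\Big|\le C\|\Xi\|\,\|\hat g\|_{H^{r+2}(O)}\|f\|_{H^2}.$$
By duality and the second bound in (5.4),
$$\|\hat u(\zeta)\|\le C\delta n^{-1/2}\|\hat g(\zeta)\|_{H^{r+2}(O)}.$$
Plancherel's theorem and (5.3) now yield
$$\int_0^\infty e^{\lambda t}\|u(t)\|^2\,dt\le C\delta^2/n.$$

**Step 4: conclusion.** For small $\delta$, the last bound shows that $\theta_\xi\in\Theta_n$. By (5.2), it also gives $\iint u^2/\rho_0\le C\delta^2/n$. The chi-square divergence between the two $n$-fold product laws is therefore at most $e^{C\delta^2}-1$. Le Cam's two-point method [20, Theorem 2.2] and (5.1) complete the proof. ∎

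## 6. Proof of Theorem 4.5 (stability estimate)

Let $\epsilon\le2$ be the maximum of the three $BL$ distances. In this section $C$, $N$ and $\gamma$ are positive constants that may change from line to line and are uniform over $\Theta_y(M)$. For small $\eta>0$ put
$$\Omega_\eta=\{x\in\bar\Omega:|x-y|\ge\eta\}.$$

Away from $y$, each $R_\varsigma$ solves $\mathcal PR_\varsigma=\varsigma R_\varsigma$ with the boundary condition in (2.1). It is bounded below by (P1), and its integral is at most one. Local elliptic estimates give $\|R_\varsigma\|_{C^3(\Omega_\eta)}\le C\eta^{-N}$. After cutting off near $y$ and interpolating between $C^3$ and $BL$, we obtain
$$\|R_\varsigma^{\theta_1}-R_\varsigma^{\theta_2}\|_{C^2(\Omega_\eta)}\le C\eta^{-N}\epsilon^\gamma.\tag{6.1}$$

**Step 1: a positivity identity.** By (2.2), $B=D\nabla\log\pi$ with $\pi=De^U/q^2$. Put
$$\sigma=\pi R_0^2,\qquad v_\varsigma=\varsigma^{-1}\log(R_\varsigma/R_0),\qquad\varsigma\in\{s,s'\}.$$
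Away from $y$, the ratio $w=R_\varsigma/R_0$ solves $\nabla\cdot(\sigma\nabla w)=\varsigma\sigma w/D$, with $\partial_\nu w=0$. Hence
$$\sigma^{-1}\nabla\cdot(\sigma\nabla v_\varsigma)+\varsigma|\nabla v_\varsigma|^2=1/D,\qquad\partial_\nu v_\varsigma=0.\tag{6.2}$$

Let $F=v_s-v_{s'}$ and $\varpi=\sigma e^{s(v_s+v_{s'})}$. Subtracting the two equations (6.2) eliminates $D$ and gives
$$\nabla\cdot(\sigma\nabla F)=\sigma\big(s'|\nabla v_{s'}|^2-s|\nabla v_s|^2\big).$$
Since $\nabla(v_s+v_{s'})\cdot\nabla F=|\nabla v_s|^2-|\nabla v_{s'}|^2$, it follows that
$$\nabla\cdot(\varpi\nabla F)=(s'-s)\,\varpi\,|\nabla v_{s'}|^2\ge0.\tag{6.3}$$
On $\Omega_\eta$, both $\sigma$ and $\varpi$ lie between $c\eta^N$ and $C\eta^{-N}$.

**Step 2: recovery of $\pi$.** From now on, $\sigma$, $v_\varsigma$, $F$ and $\varpi$ refer to $\theta_1$. Put $g=\log(\pi_2/\pi_1)$. This function is bounded in $C^\alpha$; let $L\ge1$ be a uniform bound for its Lipschitz constant. Comparing (6.2) for the two models and using (6.1) gives
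$$\big|\nabla g\cdot\nabla v_\varsigma-(1/D_2-1/D_1)\big|\le C\eta^{-N}\epsilon^\gamma\quad\text{on }\Omega_\eta.\tag{6.4}$$
In particular, $|\nabla g\cdot\nabla F|\le C\eta^{-N}\epsilon^\gamma$ on $\Omega_\eta$.

We combine this with (6.3) by an energy argument of the kind used in [1]. Let $\tau=\|g-g(y)\|_\infty$ and suppose $\tau>0$. Take $\eta=c_0\tau$, with $c_0$ so small that $4L\eta\le\tau$ and $\eta<\operatorname{dist}(y,\partial\Omega)/4$. The $C^1$ function
$$\Gamma=\big(|g-g(y)|-L\eta\big)_+^2$$
vanishes outside $\Omega_\eta$, and its gradient is a bounded multiple of $\nabla g$. Multiplying (6.3) by $\Gamma$ and integrating by parts, with $\partial_\nu F=0$, gives
$$\int\Gamma\,|\nabla v_{s'}|^2\le C\eta^{-N}\epsilon^\gamma.\tag{6.5}$$

Near a point where $|g-g(y)|=\tau$, there is a ball $O\subset\Omega_\eta$ of radius $c\eta$ on which $\Gamma\ge\eta^2$. Test (6.2), multiplied by $\sigma$, against a bump function on $O$. Since $1/D_1\ge1/M$,
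$$c\eta^d\le C\eta^{-N}\big(\|\nabla v_{s'}\|_{L^2(O)}+\|\nabla v_{s'}\|^2_{L^2(O)}\big).$$
Hence $\|\nabla v_{s'}\|_{L^2(O)}^2\ge c\eta^N$. Together with (6.5), this gives $\eta^N\le C\epsilon^\gamma$, and therefore $\tau\le C\epsilon^\gamma$. By interpolation, $\|\nabla g\|_\infty\le C\epsilon^\gamma$.

**Step 3: the remaining coefficients.** Let $\eta$ be arbitrary again. By (6.4), and since $D_1-D_2$ is Lipschitz,
$$\|D_1-D_2\|_\infty\le C(\eta^{-N}\epsilon^\gamma+\eta).$$
Choosing $\eta$ proportional to a small power of $\epsilon$ gives $\|D_1-D_2\|_\infty\le C\epsilon^\gamma$. The same bound follows for $B=D\nabla\log\pi$.

Next,
$$Q=-\frac{D\Delta R_0+B\cdot\nabla R_0}{R_0}\ \text{ on }\Omega_\eta,\qquad\beta=-\frac{D\partial_\nu R_0}{R_0}\ \text{ on }\partial\Omega.$$
By (6.1) and the same choice of $\eta$, we get $\|Q_1-Q_2\|_\infty+\|\beta_1-\beta_2\|_\infty\le C\epsilon^\gamma$.

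Interpolation extends the bounds on $D_1-D_2$ and $B_1-B_2$ to $C^2$ and $C^1$, respectively. Lemma 2.1(a) then gives $\|q_1-q_2\|_\infty\le C\epsilon^\gamma$. Finally, $U=\log(\pi q^2/D)$, and the normalisation $\int U=0$ fixes the remaining additive constant. ∎
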